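\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DR}{\overline{\rm DR}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}
\begin{center}
{\Large\bf Electroweak Sudakov corrections in the MSSM\\ beyond subleading accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Sudakov logarithms in sfermion and charged Higgs pair production at TeV $e^+e^-$ colliders have so far been resummed in the MSSM to subleading logarithmic (SL) accuracy. We extend the resummation to next-to-next-to-leading logarithmic (NNLL) accuracy in the exponent. This fixes all terms $\alpha^n\log^{2n-m}(s/M_{\rm W}^2)$ with $m\le3$, instead of $m\le1$. The main new ingredient is the two-loop rapidity anomalous dimension of a spontaneously broken gauge theory with arbitrary masses. It applies also to the Standard Model, where it was known only for degenerate gauge bosons. We further derive the two-loop collinear and three-loop cusp anomalous dimensions of a general $N=1$ theory. Soft breaking terms are found to enter the energy slope from which $\tan\beta$ is extracted, and we give a ratio in which this effect cancels.
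\end{abstract}

Electroweak corrections at TeV energies have been studied intensively, since they grow with powers of $L=\ln(s/M^2)$, $M\equiv M_{\rm W}$, and must be resummed. In the Standard Model (SM) this has been done with evolution equations \cite{flmm,kmps} and with effective field theory \cite{cgkm,cfkm,dr}. Two-loop SL corrections have been automated \cite{lm}, and the mass-independent anomalous dimensions are available to three loops \cite{st}. The two-loop single logarithm, however, depends on the mass spectrum. Jantzen, K\"uhn, Penin and Smirnov \cite{jkps} obtained it in an $SU(2)$ model with one gauge boson mass, for $M_H=M$ and $M_H=0$. They pointed out that the mass splittings of the actual theory first require a nontrivial matching at this order. To our knowledge that matching has not been calculated.

Less is known in the minimal supersymmetric SM (MSSM). Beccaria, Melles, Renard and Verzegnassi \cite{bmrv,src} resummed sfermion and charged Higgs production to SL accuracy and proposed to extract $\tan\beta$ from the energy slope. Other final states were treated at the same accuracy in Ref.~\cite{bmrtv}. Beyond it, we know only of one-loop results, such as Refs.~\cite{brtv,gr}. In this paper we obtain the NNLL resummation: for $\alpha L\sim1$, the terms omitted are of relative order $\alpha^2$. In the counting of Ref.~\cite{jkps} this includes the N$^3$LL terms. No relation among the masses is imposed. We first state the result, then derive and check its ingredients, and finally return to $\tan\beta$.

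We assume $R$ parity, no flavor mixing, and masses of order $M$ with $M^2\ll s,|t|,|u|$. Power corrections, the electron mass and the widths of the produced particles are neglected. Selectrons and electron sneutrinos, which have additional $t$-channel graphs, are not considered. The photon has a small regulator mass, whose logarithms are kept but not counted as large. For squarks we omit the infrared divergent gluon terms of the low-scale matching, an overall pure QCD factor, and keep all other effects of $\alpha_s$.

We take over the factorization of Refs.~\cite{cgkm,cfkm}, which states the following. The amplitude is a hard coefficient of the massless unbroken theory, times a soft factor and one collinear factor for each leg. The logarithm of these low-scale factors is linear in $\ln s$. Its coefficient, the rapidity anomalous dimension $\xi$, is independent of spin and is determined by Wilson lines. The hard coefficient obeys $d{\cal C}/d\ln\mu=\Gamma{\cal C}$. Through two loops, and for the $\ln\mu$ term through three, $\Gamma$ is a sum of $K\,{\bf T}_i\!\cdot\!{\bf T}_j\ln[\mu^2/(-s_{ij})]$ over pairs of legs and group factors, plus a constant $\gamma_i$ for each leg \cite{bn}.

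We use the supersymmetric $\DR$ scheme. For $U(1)$, $SU(2)$ and $SU(3)$ let
\[
a_k=\frac{g_k^2}{16\pi^2},\qquad N_k=(0,2,3),\qquad b_k=\sum_jS_k(j)-3N_k=(11,1,-3),
\]
with $Q=I_3+y$. Here $S_k(j)$ is the index of the chiral multiplet $j$, and $C_k(j)$ will denote its Casimir. With the superpotential couplings $Y_{ijl}$ divided by $4\pi$, define
\begin{equation}
C_i=\sum_ka_kC_k(i),\qquad P_i=P_i^Y-2C_i,\qquad P_i^Y=\frac12\sum_{jl}|Y_{ijl}|^2 .
\end{equation}
If $h_f$ is a squared Yukawa coupling over $16\pi^2$, then $P^Y=h_t+h_b$, $2h_t$, $2h_b$, $h_\tau$, $2h_\tau$ for the third-family multiplets $Q,U,D,L,E$. The generators of the mass eigenstates, with masses $M_a$, include the couplings:
\[
T^{1,2}=\sqrt{a_2}\,I_{1,2},\qquad T^\gamma=\sqrt{a_2}\,s_{\rm w}Q,\qquad T^Z=\sqrt{a_2}\,(I_3-s_{\rm w}^2Q)/c_{\rm w},
\]
and $[T^a,T^b]=if^{abc}T^c$. Finally, $L_a=\ln(\mu^2/M_a^2)$ and $\ell_x=\ln(-x/\mu^2-i0)$.

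Consider a sfermion $\phi$ produced at angle $\theta$ to an electron of given chirality, with $t,u=-\frac s2(1\mp\cos\theta)$. Let $\rho_i$, $i={\rm L,R}$, be the squared cosine and sine of its mixing angle. To NNLL accuracy we find $d\sigma/d\Omega=4\pi^2\sin^2\theta\,|{\cal A}|^2/s$, where
\begin{align}
{\cal A}={}&\Big[1+2c_e+2c_\phi+4\sum_{N=\gamma,Z}T_e^NT_\phi^N\,L_N\ln\frac ut\Big]\,
\Big(\frac{-s-i0}{M^2}\Big)^{\xi_e+\xi_\phi}\nonumber\\
&\times\sum_i\rho_i\,\Big\langle\exp\Big\{-\int_M^{\sqrt s}\frac{d\mu}{\mu}\,\Gamma_i(\mu)\Big\}\,{\cal C}_i(\sqrt s)\Big\rangle .\label{main}
\end{align}
The first line is evaluated at $\mu=M$. In the second, the gauge couplings run at three loops and the Yukawa couplings at two \cite{jjn}. The bracket acts on the isospin structures $1$ and $\tau=\vec I_e\cdot\vec I_i$, with $\langle1\rangle=1$ and $\langle\tau\rangle=I_{3e}I_{3i}$. For two doublets $\tau^2=\frac3{16}-\frac\tau2$; otherwise $\tau=0$ and ${\bf R}=0$ below. The anomalous dimension is
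\begin{gather}
\Gamma_i=\ell_s\sum_kK_k\,[C_k(e)+C_k(i)]+2\gamma_e+2\gamma_i+2K_1y_ey_i\ln\frac tu+K_2{\bf R},\label{Gam}\\
{\bf R}\,1=2\tau\ln\frac tu,\qquad {\bf R}\,\tau=\frac38\ln\frac tu+\tau\,(\ell_t+\ell_u-2\ell_s).\nonumber
\end{gather}
Since ${\bf R}$ is independent of $\mu$, no path ordering is needed. The cusp and collinear terms are
\begin{align}
\frac{K_k}{4a_k}={}&1-2a_k(b_k+\zeta_2N_k)+a_k\sum_jS_k(j)\,(7P_j+12\zeta_3C_j)\nonumber\\
&+a_k^2\big[(22\zeta_4-36\zeta_3)N_k^2+(8\zeta_2-7-14\zeta_3)\,b_kN_k\big],\label{K}\\
\gamma_i={}&P_i-\sum_{jl}|Y_{ijl}|^2P_l-(2+4\zeta_2)\,C_iP_i-24\zeta_3C_i^2\nonumber\\
&+\sum_ka_k^2C_k(i)\big[26\zeta_3N_k+(6+3\zeta_2)\,b_k\big].\label{gam}
\end{align}
With the Born term $V=a_1y_ey_i+a_2\tau$, the hard coefficient reads
\begin{align}
{\cal C}_i={}&V\big[1+(P_e+P_i)B_s-2(C_e+C_i)\cT_s\big]-(a_1^2b_1y_ey_i+a_2^2b_2\tau)B_s+4a_2^2\tau\,\cT_s\nonumber\\
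&+V^2\Big[4\cT_u-\Big(2+\delta_-\frac st\Big)\Lambda_u\Big]-(V^2+a_2^2\tau)\Big[4\cT_t-\Big(2+\delta_+\frac su\Big)\Lambda_t\Big].\label{hard}
\end{align}
Here $B_x=2-\ell_x$, $\cT_x=\frac12(\ell_x^2-\zeta_2)$ and $\Lambda_x=(\ell_x-\ell_s)^2+\pi^2$. If $e$ and $i$ have the same chirality, $\delta_+=1$ and $\delta_-=0$; otherwise the two values are interchanged.

The rapidity anomalous dimension of a particle with quantum numbers $I,I_3,Q$ is, at $\mu=M$,
\begin{align}
\xi={}&-2\sum_aT^aT^aL_a\nonumber\\
&+\lim_{\Lambda\to\infty}\Big\{2\sum_{ab}T^aT^b\!\int_0^{\Lambda^2}\!\!\frac{dk^2\;\hat\Pi_{ab}(k^2)}{(k^2+M_a^2)(k^2+M_b^2)}+(L_\Lambda-2)^2\sum_{k=1,2}a_k^2b_kC_k\Big\}\nonumber\\
&+4a_2^2\sum_{N=\gamma,Z}\Big\{u_N^2\,[I(I+1)-I_3^2]\,\big[4\Cl_3(\vartheta_N)-3\zeta_3+r(x_N)\big]\nonumber\\
&\hspace{3.2cm}+\kappa_N\big[\zeta_3-8\Cl_3(\vartheta_N)\big]\Big\},\label{xi}
\end{align}
where $L_\Lambda=\ln(\Lambda^2/\mu^2)$, $\Cl_3(\vartheta)=\sum_{n\ge1}\cos(n\vartheta)/n^3$ and
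\begin{gather*}
x_N=M_N^2/M^2=4\sin^2(\vartheta_N/2),\qquad r(x)=2\zeta_3-2\Li_3(x)+\ln x\,\Li_2(x),\\
u_\gamma=s_{\rm w},\quad u_Z=c_{\rm w},\qquad \kappa_\gamma=s_{\rm w}^2I_3Q,\quad\kappa_Z=I_3(I_3-s_{\rm w}^2Q).
\end{gather*}
The function $r$ is real for all $x>0$. The Higgs, fermion and superpartner masses enter through
\begin{equation}
\hat\Pi_{ab}=\Pi_{ab}-\sum_{cd}f^{acd}f^{bcd}\,(2k^2+M_a^2+M_b^2)\,B(M_c,M_d),\label{pt}
\end{equation}
which is the pinch technique self-energy \cite{ds}. In it, $(k^2+M_a^2)\delta_{ab}+\Pi_{ab}$ is the transverse one-loop inverse propagator in Feynman gauge at Euclidean $k^2$, given for the MSSM in Ref.~\cite{pbmz}. The bubble is $B(m,m')=\Gamma(\epsilon)\int_0^1dy\,\Delta^{-\epsilon}$ with $\Delta=ym^2+(1-y)m'^2+y(1-y)k^2$. The pole proportional to $k^2$ is subtracted minimally, and the constants are fixed by ${\rm Re}\,\hat\Pi_{aa}(-M_a^2)=0$ and $\hat\Pi_{\gamma Z}(0)=0$.

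The remaining constants are one-loop collinear functions of the kind computed in Refs.~\cite{cgkm,cfkm}. For $p=e,\phi$,
\begin{gather}
c_p=\frac{\delta Z_p}2-\sum_{a,\chi}|T^a_{\chi p}|^2\Big\{\frac{L_a^2+\zeta_2}2+2\int_0^1\frac{dz}z\Big[n_p(z)\ln\frac{\mu^2}{|\Delta_z|}-L_a\Big]\Big\},\label{cp}\\
\Delta_z=(1-z)M_a^2+zm_\chi^2-z(1-z)m_p^2,\qquad n_e=1-z,\qquad n_\phi=1-\frac z2 .\nonumber
\end{gather}
Here $\chi$ runs over the mass eigenstates reached by emitting the boson $a$, and $1+\delta Z_p$ is the residue of the $\DR$ propagator in Feynman gauge \cite{pbmz}.

For charged Higgs production, $\phi=H^-$, Eq.~(\ref{main}) holds with $I_3=y=-\frac12$ and
\begin{equation}
\begin{array}{llll}
i=H_d:&\rho=\sin^2\beta,&P^Y=3h_b+h_\tau,&\mbox{chirality L},\\[2pt]
i=H_u^\dagger:&\rho=\cos^2\beta,&P^Y=3h_t,&\mbox{chirality R}.
\end{array}\label{higgs}
\end{equation}
The two components exponentiate separately. This differs from the single exponential of Ref.~\cite{src} from order $\alpha^2L^2$ on.

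At SL accuracy, Eq.~(\ref{main}) reproduces the gauge, running coupling, angular and sfermion Yukawa terms of Ref.~\cite{src}. For $H^+H^-$ the quark Yukawa correction to the cross section is $-\frac{3g^2}{16\pi^2M^2}(m_t^2\cot^2\beta+m_b^2\tan^2\beta)L$. This is twice the term printed in Ref.~\cite{src} and agrees with Eq.~(2.5) of Ref.~\cite{brtv}.

\bigskip

We begin the derivation with $\xi$, for an arbitrary gauge group and spectrum. We work in Feynman gauge in $4-2\epsilon$ dimensions, set $\mu=1$ and suppress a factor $e^{\epsilon\gamma_E}$ per loop. Take two lightlike lines $vn$ and $w\bar n$ with $0<v,w<R$, continued to the spacelike separation $(vn-w\bar n)^2=4vw$, and let
\[
W=\Big\langle P\,e^{\,i\int dv\;n\cdot A^aT^a}\;\bar P\,e^{-i\int dw\;\bar n\cdot A^aT^a}\Big\rangle,\qquad \eta=\ln R^2+\gamma_E .
\]
The finite length cuts off the rapidity interval, so that $\xi=d\ln W/d\eta$ for $R\to\infty$. In an electroweak multiplet, charge conservation makes $W$ diagonal in $I_3$.

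The propagator between the lines is $D_a(vw)=\int d\sigma\,\sigma^{\epsilon-2}e^{-vw/\sigma-\sigma M_a^2}$. We shall repeatedly use
\[
\int_0^R\!dv\int_0^R\!dw\;e^{-vw/\sigma}=\sigma\,{\rm Ein}(R^2/\sigma),\qquad {\rm Ein}(x)=\int_0^x\frac{dx'}{x'}(1-e^{-x'})\to\ln x+\gamma_E .
\]
Single exchange then contributes
\begin{equation}
-2T^aT^a\,\Gamma(\epsilon)M_a^{-2\epsilon}=-2T^aT^a\int_k\frac1{k^2+M_a^2},\qquad\int_k\equiv\int\frac{d^{2-2\epsilon}k}{\pi^{1-\epsilon}} .\label{one}
\end{equation}
By the spectral representation, a self-energy is included by dressing the propagator in this integral, as is familiar for massive quark loops \cite{hpps}. Its longitudinal part is a total derivative in $v$ and $w$ and gives no $\eta$ dependence.

For double exchange, define $X_{abc}=if^{abc}T^aT^bT^c$ without summation. Let the boson $a$ attach at $(v_1,w_1)$ and $b$ at $(v_2,w_2)$, with $v_1>v_2$. Subtracting half the square of the one-loop term leaves
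\begin{align*}
T^a[T^b,T^a]T^b&=\textstyle\sum_cX_{acb}&&\mbox{for the crossed graph},\\
T^a[T^bT^b,T^a]&=\textstyle\sum_c(X_{acb}-X_{abc})&&\mbox{for the ladder}.
\end{align*}
The ladder cancels only for equal masses. The two graphs give
\[
4\int_{v_1>v_2}D_a(v_1w_1)\,D_b(v_2w_2)\,\big[X_{acb}-\theta(w_1-w_2)X_{abc}\big].
\]
Write $\langle\cdots\rangle_{ab}=\int d\sigma_ad\sigma_b\,(\sigma_a\sigma_b)^{\epsilon-1}e^{-\sigma_aM_a^2-\sigma_bM_b^2}\cdots$. Differentiating, and relabeling $b\leftrightarrow c$ in the first term, we obtain the contribution
\begin{equation}
4X_{abc}\big\{\langle\eta-\ln\sigma_c\rangle_{ac}-\langle\ln(1+\sigma_a/\sigma_b)\rangle_{ab}\big\}.\label{two}
\end{equation}

As in the massless calculation of Erdo\u gan and Sterman \cite{es}, the three-boson vertex is a total derivative. Attach $a,b$ at $v_1>v_2$ and $c$ at $w$. Together with its mirror image the graph is $-4X_{abc}\int(\partial_{v_1}-\partial_{v_2})G(v_1,v_2,w)$, where
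\[
G=\int d^3\sigma\;U^{\epsilon-2}\,e^{-\sum\sigma M^2-w(\sigma_bv_1+\sigma_av_2)/U},\qquad U=\sigma_a\sigma_b+\sigma_b\sigma_c+\sigma_c\sigma_a .
\]
Only the end points remain:
\[
-4X_{abc}\int dv\,dw\,\big[G(R,v,w)-2G(v,v,w)+G(v,0,w)\big].
\]
The first term is proportional to ${\rm Ein}[R^2(\sigma_a+\sigma_b)/U]-{\rm Ein}[R^2\sigma_b/U]$, which becomes independent of $R$.

The second term contributes $8X_{abc}\int_kB(M_a,M_b)/(k^2+M_c^2)$. As $B$ is symmetric, $X_{abc}$ can be replaced by $-\frac12f^{abc}f^{abd}T^dT^c$. This is precisely the effect of changing $\Pi$ into $\hat\Pi$, Eq.~(\ref{pt}), in the dressed exchange.

In the third term we put $\sigma_b=z\bar\sigma$ with $\bar\sigma=\sigma_a\sigma_c/(\sigma_a+\sigma_c)$, so that $U=\sigma_a\sigma_c(1+z)$. Its contribution is
\begin{gather}
-4X_{abc}\,\langle\eta-\ln(\sigma_a+\sigma_c)+\omega\rangle_{ac},\label{three}\\
\omega=\int_0^\infty\frac{dz}z\Big[(1+z)^{\epsilon-1}e^{-z\bar\sigma M_b^2}-\frac1{1+z}\Big].\nonumber
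\end{gather}
The terms in $\eta$ cancel between Eqs.~(\ref{two}) and (\ref{three}), as factorization requires. Their sum is $4X_{abc}\Omega_{abc}$, with
\begin{equation}
\Omega_{abc}=\langle\ln(1+\sigma_a/\sigma_c)\rangle_{ac}-\langle\ln(1+\sigma_a/\sigma_b)\rangle_{ab}-\langle\omega\rangle_{ac}.\label{Om}
\end{equation}

These integrals can be done in closed form. Let $\bar y=1-y$ and
\[
F(x)=\int_0^\infty\frac{dz\,\ln(1+zx)}{z(1+z)}=\zeta_2-\Li_2(1-x).
\]
Integrating over the common scale of the $\sigma$'s turns the first two terms of Eq.~(\ref{Om}) into $r(M_c^2/M_a^2)-r(M_b^2/M_a^2)$, where $r(x)=\int_0^1dy\,\ln\bar y\,\ln(y+\bar yx)/(y\bar y)$. Since $r(1)=0$ and $xr'=-F$, this is the function defined above. For $M_b=0$ one has $\omega=\psi(1)-\psi(1-\epsilon)$. The remainder is finite, and hence
\begin{gather*}
\langle\omega\rangle_{ac}=\frac{\zeta_2}\epsilon+\zeta_2(L_a+L_c)+\zeta_3-\Phi,\\
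\Phi=\int_0^1\frac{dy}{y\bar y}\,F\Big(\frac{y\bar yM_b^2}{yM_a^2+\bar yM_c^2}\Big).
\end{gather*}
Introduce $z,\bar z$ by $z\bar z=M_c^2/M_a^2$ and $(1-z)(1-\bar z)=M_b^2/M_a^2$. The derivative of $\Phi$ is the standard triangle function \cite{dt},
\[
M_a^2\frac{\partial\Phi}{\partial M_b^2}=\frac1{z-\bar z}\Big[2\Li_2(z)-2\Li_2(\bar z)+\ln(z\bar z)\ln\frac{1-z}{1-\bar z}\Big].
\]
At fixed $z\bar z$ we have $dM_b^2/M_a^2=-(z-\bar z)\,dz/z$, and $\Phi$ vanishes at $M_b=0$. Therefore $\Phi=H(1,z\bar z)-H(z,\bar z)$ for $z\bar z\le1$, and by continuation otherwise, where
\[
H(z,\bar z)=2\Li_3(z)+2\Li_3(\bar z)-\ln(z\bar z)\,[\Li_2(z)+\Li_2(\bar z)].
\]
Using $H(1,x)=4\zeta_3-\zeta_2\ln x-r(x)$ and subtracting the pole, we arrive at
\begin{equation}
\Omega_{abc}=3\zeta_3-2\zeta_2L_a-r(M_b^2/M_a^2)-H(z,\bar z).\label{Omf}
\end{equation}

In the electroweak theory two of the three bosons are $W$'s. For the ordering $WNW$ we have $z=e^{i\vartheta_N}$ and $H=4\Cl_3(\vartheta_N)$. For $WWN$ we have $z=1-e^{-i\vartheta_N}$. Along this curve $dH/d\vartheta=2\Cl_2(\vartheta)$, so that $H=2\zeta_3-2\Cl_3(\vartheta_N)$. The ordering $NWW$ follows from Eq.~(\ref{Om}), because $\langle\omega\rangle_{ac}$ is symmetric in $a,c$. At $\mu=M$ this gives
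\begin{gather*}
\Omega_{WWN}=\Omega_{NWW}+r(x_N)=\zeta_3+2\Cl_3(\vartheta_N),\\
\Omega_{WNW}=3\zeta_3-4\Cl_3(\vartheta_N)-r(x_N).
\end{gather*}
All three are finite for a massless photon. Summed over $W^{1,2}$, the commutation relations give
\[
X_{WWN}=X_{NWW}=-a_2^2\kappa_N,\qquad X_{WNW}=a_2^2\big\{\kappa_N-u_N^2[I(I+1)-I_3^2]\big\}.
\]
The last sum in Eq.~(\ref{xi}) follows.

It remains to renormalize the dressed exchange. For $k^2<\Lambda^2$ we can set $\epsilon=0$. For $k^2>\Lambda^2\gg M^2$, each group factor has
\[
\frac{\hat\Pi}{ak^2}=p(\epsilon)\,G_0\,(k^2)^{-\epsilon}-\frac{p(0)}\epsilon,\qquad G_0=\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)} .
\]
In conventional dimensional regularization, with Weyl fermions and complex scalars of total indices $S_\psi$ and $S_\varphi$,
\[
p(\epsilon)=-4N+\frac{(1-\epsilon)(N+2S_\psi)+S_\varphi}{3-2\epsilon}.
\]
In dimensional reduction the $\epsilon$-scalars add $\epsilon N/(3-2\epsilon)$. Expand $p(\epsilon)/(1-2\epsilon)=p_0+p_1\epsilon+p_2\epsilon^2+\dots$. The finite part of the integral over $k^2>\Lambda^2$ then contributes
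\begin{equation}
a^2C\,(p_0L_\Lambda^2-2p_1L_\Lambda+p_2),\label{tail}
\end{equation}
where $C$ is the Casimir. In a supersymmetric theory $p(\epsilon)=b$, and this becomes $a^2bC(L_\Lambda-2)^2$. This completes Eq.~(\ref{xi}). For the SM one uses Eq.~(\ref{tail}) with the SM field content and the SM self-energies.

\bigskip

We can test this result against four complete two-loop form factor calculations. The first three are from Ref.~\cite{jkps}, for $SU(2)$ with $C=\frac34$. We set $M=\mu=1$ and drop the factor $a^2$.

(i) For massless Dirac fermions, $\hat\Pi\propto\frac43T_Fn_f[\frac53(k^2+1)-k^2\ln k^2]$ and $p_2=\frac{112}{27}T_Fn_f$. We find $\xi=(\frac{112}{27}+\frac49\pi^2)\,CT_Fn_f$, which is their Eq.~(20).

(ii) For the bosonic sector with one Higgs doublet, let $\Sigma(m,m')=\Gamma(\epsilon)\int_0^1dy\,(1-2y)\Delta^{-\epsilon}\partial_y\Delta$. Up to a constant,
\[
\hat\Pi/a=(\tfrac94-2\epsilon)\Sigma(1,1)-(8k^2+2)B(1,1)+\tfrac14\Sigma(1,M_H)-B(1,M_H),
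\]
and $(p_0,p_1,p_2)=(-\frac{43}6,-\frac{130}9,-\frac{782}{27})$. For $M_H=1$, put $k^2=2\cosh x-2$ and $l=x\coth\frac x2$. The integrand of Eq.~(\ref{xi}) becomes
\[
\frac{43}6\,\frac l{k^2+1}-\frac{130}9\,\frac1{k^2+1}-\frac{15}2\,\frac{l-\pi/\sqrt3}{(k^2+1)^2}.
\]
With $\Cl_2\equiv\Cl_2(\pi/3)$, the three fractions integrate to $\frac12L_\Lambda^2+2\sqrt3\,\Cl_2$, $L_\Lambda$ and $(4\Cl_2-\pi)/\sqrt3$. Moreover $\sum X=-C$ and $\Omega=\frac53\zeta_3$. Altogether
\[
\xi=-\frac{391}{18}-5\zeta_3+\frac{15}4\sqrt3\,\pi+\frac{13}2\sqrt3\,\Cl_2,
\]
which is their Eq.~(21).

(iii) Apart from powers of $L_\Lambda$, the two Higgs terms of $\hat\Pi$ integrate to $\frac56\sqrt3\,\Cl_2-\frac14\sqrt3\,\pi$ for $M_H=1$ and to $(11\zeta_2-1)/12$ for $M_H=0$. Thus $\xi$ changes by $-\frac18+\frac{11}{48}\pi^2+\frac38\sqrt3\,\pi-\frac54\sqrt3\,\Cl_2$. This is the difference of their Eqs.~(12) and (11).

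(iv) Unequal gauge boson masses are tested by the planar Higgs-regulated form factor of $N=4$ Yang--Mills theory with $N_c$ colors \cite{hmn}. There $\hat\Pi=0$, and only the ordering massive--massless--massive contributes, with $\sum X=-\frac12(aN_c)^2$ and $\Omega=-3\zeta_3$. Hence $\xi=6\zeta_3(aN_c)^2$. With $\gamma=2\zeta_3(aN_c)^2$, the single logarithm has the coefficient $\xi-\gamma=4\zeta_3(aN_c)^2$, in agreement with their Eq.~(3.22). Without the ladder term $r(0)=2\zeta_3$ it would vanish.

\bigskip

We turn to the collinear anomalous dimension. By supersymmetry it is common to all members of a multiplet. Gauge invariance of $Y_{ijl}$ reduces the group factors of the two-loop graphs to six:
\[
\sum_{jl}|Y_{ijl}|^2P_l^Y,\quad\sum_{jl}|Y_{ijl}|^2C_l,\quad C_iP_i,\quad C_i^2,\quad\sum_ka_k^2C_k(i)N_k,\quad\sum_ka_k^2C_k(i)b_k .
\]
Their coefficients do not depend on the theory, so special cases determine them. A gauge singlet carries no Wilson line, and its $\gamma_i$ is the superfield anomalous dimension $P_i-\sum|Y_{ijl}|^2P_l$ \cite{jjn}. This fixes the first two coefficients. Call the others $x_1,\dots,x_4$.

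For $N=2$ supersymmetric QCD with an arbitrary gauge group, K\"alin, Mogull, Ochirov and Verbeek obtained the two-loop terms for the hypermultiplet and the vector multiplet (Eq.~(2.35) of Ref.~\cite{kmov}). In our normalization they are
\begin{align*}
\gamma_{\rm hyp}&=a^2C_F\big[26\zeta_3N-24\zeta_3C_F+(4+3\zeta_2)b\big],\\
\gamma_{\rm vec}&=a^2N\big[2\zeta_3N+(4-\zeta_2)b\big].
\end{align*}
A hypermultiplet has $P=0$ and $\sum|Y|^2P=2a^2bC_F$. This gives $x_2=-24\zeta_3$, $x_3=26\zeta_3$ and $x_4=6+3\zeta_2$. The adjoint chiral field belongs to the vector multiplet and has $P=ab$ and $\sum|Y|^2P=0$. This gives $x_1+x_4=4-\zeta_2$, and Eq.~(\ref{gam}) follows.

For the cusp anomalous dimension, the two-loop term follows from Eqs.~(\ref{Omf}) and (\ref{tail}) through $d\xi/d\ln\mu=-KC$. Three-loop results for pure super Yang--Mills theories were given in Ref.~\cite{ghkm}, but we need general matter. The structures in $K/4a$ are $N^2$, $bN$, $b^2$, $\sum S(j)P_j$ and $\sum S(j)C_j$. The last three occur already in an Abelian theory, where they come from the dressed propagator in Eq.~(\ref{one}). A term $\kappa\,a^{n-1}$ in $K/4a$ corresponds to a simple pole $-2C\kappa\,a^n/(n\epsilon)$ of that integral. Two one-loop insertions give
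\[
\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\Big[\frac{G_0^2}{3\epsilon}-\frac{G_0}{\epsilon^2}+\frac1{\epsilon^3}\Big],
\]
which has no simple pole. There is therefore no $b^2$ term.

The two-loop self-energy is, by supersymmetry, that of the auxiliary field $D$, which couples only to scalars. Let $G_1$ be the massless bubble with one index raised by $\epsilon$. Then $G_1/G_0=\frac12(1-2\epsilon)/(1-3\epsilon)+O(\epsilon^3)$. Per unit of $aS(j)$, the graphs are as follows.
\begin{itemize}
\item Scalar self-energies give $-2P_j^YG_0G_1$, the gauge boson and gaugino parts cancelling.
\item The $F$- and $D$-term quartic vertices give $(P_j^Y-C_j)G_0^2$.
\item Gauge boson exchange has the numerator $D_1+D_2+D_3+D_4-D_5-2k^2$, where $D_5$ is the exchanged denominator and $D_{1,\dots,4}$ are the others. With the kite integral $6\zeta_3/k^2$ it gives $C_j(4G_0G_1-G_0^2-12\zeta_3)$.
\end{itemize}
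The sum is
\[
P_j(G_0^2-2G_0G_1)-12\zeta_3C_j=-P_j\Big(\frac1\epsilon+7\Big)-12\zeta_3C_j+O(\epsilon).
\]
Its pole reproduces the known two-loop $\beta$ function. Its finite part enters $K/4a$ with the opposite sign, as in Eq.~(\ref{K}).

The coefficients of $N^2$ and $bN$ are fixed by two known cases. For $N=4$ the three-loop term is $22\zeta_4(aN)^2$ \cite{hmn,ghkm}. For pure $N=1$ theory, the QCD result \cite{mvv} with $C_F=C_A=2T_Fn_f=N$ gives, in terms of $\bar a=Na_{\MS}$,
\[
\frac K{4a_{\MS}}=1+\Big(\frac{19}3-2\zeta_2\Big)\bar a+\Big(\frac{214}9-\frac{76}3\zeta_2+6\zeta_3+22\zeta_4\Big)\bar a^2 .
\]
The couplings are related by $a_{\MS}=a\,[1-\frac13aN-\frac{11}9(aN)^2]$ \cite{hkms}. In addition, the $\epsilon$-scalars raise $p_2$ by $\frac89N$ and hence $\xi$ by $\frac89a^2NC$. The scale dependence of this term shifts $K/4a$ by $-\frac89a^2bN$, with $b=-3N$. The $\DR$ three-loop term is thus $(21-24\zeta_2+6\zeta_3+22\zeta_4)(aN)^2$. These two values complete Eq.~(\ref{K}).

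Next we compute the hard coefficient, in which dimensionful couplings do not appear. The supersymmetric Ward identities leave one function for the scattering of two distinct chiral multiplets, so we may take all four legs to be scalars. In the crossed channel $\varphi_1\varphi_2\to\varphi_1\varphi_2$, with $(p_1+p_2)^2=u$ and momentum transfer $s$, vector and $D$ exchange give
\[
T^a\otimes T^a\,\Big[\frac{u-t}s-1\Big]=\frac{2u}s\,V .
\]
Let $c_L=T^aT^b\otimes T^aT^b$ and $c_X=T^aT^b\otimes T^bT^a$. In this paragraph and the next, $B_x$ and $\cT_x$ include their poles. The scalar triangle is then $\cT_x/x$, and the scalar box is $I_x=(2\cT_x+2\cT_s-\Lambda_x)/(xs)$. Call the boson denominators of a box $D_0,D_2$ and the scalar ones $D_1,D_3$. Each rung, vector plus $D$, has the numerator $2u-D_1-D_3$ in the ladder and $-(2t-D_1-D_3+2D_{0,2})$ in the crossed box. Cancelling denominators, we find
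\begin{align*}
\mbox{ladder:}\quad&c_L\big[4u^2I_u-6u\cT_s/s+4(1+u/s)B_s\big],\\
\mbox{crossed box:}\quad&c_X\big[4t^2I_t-6t\cT_s/s+4(1+t/s)B_s+8\cT_t+4B_t\big],\\
\mbox{seagull graphs:}\quad&(c_L+c_X)\,\cT_s,\\
\mbox{gaugino box:}\quad&-c_X\big[4B_s+4B_t+2\Lambda_t\big].
\end{align*}
Their sum is
\begin{multline*}
\frac{2u}s\Big\{c_L\,[4\cT_u-2\Lambda_u]-c_X\Big[4\cT_t-\Big(2+\frac su\Big)\Lambda_t\Big]\Big\}\\
+(c_L-c_X)\Big[\frac{u-t}s(\cT_s+2B_s)+2B_s\Big].
\end{multline*}

For each group factor $c_L-c_X=-\frac12aN\,T^a\otimes T^a$, so the last term combines with the vertex and self-energy graphs. Each vertex receives $P_iB_s-2C_i\cT_s$. It also receives $aN(\frac54\cT_s+\frac32B_s)$ for the vector and $aN(\cT_s+B_s)$ for $D$. The self-energies give $-a(b+2N)B_s$ and $-a(b+3N)B_s$, respectively. In both cases the non-Abelian and running terms add up to the same factor $a(2N\cT_s-bB_s)$. Opposite chiralities follow from $t\leftrightarrow u$ and $T^a\to-(T^a)^T$ on one line. With $c_L=V^2$ and $c_X=V^2+a_2^2\tau$, minimal subtraction gives Eq.~(\ref{hard}). Its scale dependence agrees with the dipole sum (\ref{Gam}). Similar combinations of squared logarithms were found in the one-loop fermion pair amplitudes of Ref.~\cite{gr}.

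The one-loop low-scale factors are obtained as in Refs.~\cite{cgkm,cfkm}. Each pair of legs gives $2T_i^aT_j^aL_a\ell_{ij}$. By charge conservation the part proportional to $\ell_s$ is the one-loop term of $(\xi_e+\xi_\phi)\ell_s$. At $\mu=M$ only the neutral bosons contribute to the rest, which is the angular term in Eq.~(\ref{main}). Emission of a collinear boson with momentum fraction $z$ gives $-2\int(dz/z)\,n_p(z)\Gamma(\epsilon)\Delta_z^{-\epsilon}$. Its end point $z\to0$ does not depend on the spins or on $m_p$ and $m_\chi$. It is therefore fixed by the massless quark form factor \cite{jkps}, which yields Eq.~(\ref{cp}).

In the massless theory, gauge invariance forbids production of $\tilde f_L\tilde f_R^*$ and the Peccei--Quinn symmetry forbids $H_uH_d$. The amplitude is thus $\sum_i|J_i|^2{\cal A}_i$, where $J_i$ is the collinear matrix element of the gauge eigenstate $i$ between $\phi$ and the vacuum. The sum $\sum_i|J_i|^2=1+2c_\phi$ involves only diagonal terms. Off-diagonal terms, including $H$--$G$ and $H$--$W$ mixing, only rotate the vector $J_i$. We absorb them by defining the renormalized mixing angle, or $\beta$, through $\rho_i=|J_i|^2/\sum_j|J_j|^2$ at $\mu=M$. Evolving ${\cal C}_i$ from $\sqrt s$ to $M$ then gives Eq.~(\ref{main}).

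\bigskip

We now return to the determination of $\tan\beta$. It rests on the energy slope being free of soft breaking terms \cite{bmrv,src}. Eq.~(\ref{xi}) shows that this property is lost at order $\alpha^2L$, since all electroweakly charged superpartners contribute to $\hat\Pi$. However, $\xi$ depends on the produced particle only through its quantum numbers, and those of $H^-$ and $\tilde\mu_L$ coincide. For right-handed electrons Eq.~(\ref{main}) gives
\begin{gather}
\frac{{\cal A}(H^+H^-)}{{\cal A}(\tilde\mu_L^+\tilde\mu_L^-)}={\cal N}\Big\{\sin^2\!\beta\;E_d+\cos^2\!\beta\;E_u\Big[1+\frac{a_1}2\Big(\frac su\Lambda_t+\frac st\Lambda_u\Big)\Big]\Big\},\label{ratio}\\
E_i=\big[1+(2+i\pi)P^Y_{H_i}(\sqrt s)\big]\exp\Big\{-2\int_M^{\sqrt s}\frac{d\mu}\mu\,\delta\gamma_i\Big\},\nonumber
\end{gather}
where, with $\varrho=1-(2+4\zeta_2)C_H$,
\begin{align*}
\delta\gamma_u&=3h_t(\varrho-P_Q-P_U),\\
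\delta\gamma_d&=3h_b(\varrho-P_Q-P_D)+h_\tau(\varrho-P_L-P_E).
\end{align*}
The factor ${\cal N}=1+2c_H-2c_{\tilde\mu}$ depends on neither energy nor angle, and $\xi$ and the cusp terms have cancelled. To NNLL accuracy the energy dependence of this ratio is therefore fixed by $\beta$ and the dimensionless couplings alone. At large $\tan\beta$ it measures $3h_b+h_\tau$. Converting this to $\tan\beta$ through $m_b$ and $m_\tau$ still involves the known threshold corrections \cite{cgnw}.

Eq.~(\ref{main}) thus supplies the virtual corrections to scalar pair production two logarithmic orders beyond Ref.~\cite{src}, with the full dependence on the spectrum. The function $\xi$ is universal, so it also provides the missing mass dependence of the two-loop single logarithm for fermion pair production in the SM. Real emission, and a numerical study including the power corrections near threshold, are left for future work.

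\end{document}
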